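\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\wb}{\overline W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title{Jacobians among supersingular abelian fourfolds\\ in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
Which isogeny classes of abelian varieties of dimension $g$ over a finite field $\F_q$ contain the Jacobian of a smooth curve? For $g=2$ the answer is due to Howe, Nart and Ritzenthaler \cite{hnr}. For supersingular classes in characteristic 2 it was given by Maisner and Nart when $g=2$ \cite{mn}, and by Nart and Ritzenthaler when $g=3$ \cite{nr}. Here we treat these classes for $g=4$, the first dimension in which the general principally polarized variety is not a Jacobian. In section \ref{isg} we give an explicit list that contains the isogeny class of every supersingular Jacobian of dimension 4, for every $q=2^m$. For $q>256$ we construct a curve in each class of the list. Thus, for $q>256$, exactly 94 of the 155 supersingular classes contain a Jacobian if $m$ is even, and exactly 56 of the 65 if $m$ is odd. For the eight smaller fields, deciding which members of the list occur is a finite computation that we have not carried out.

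In genus 4, McGuire and Zaytsev found the possible numbers of rational points of the supersingular hyperelliptic curves for odd $m$ \cite{mz}; see also \cite{bp} for the zeta functions of such curves. Dragutinovi\'c examined the curves over $\F_2$ and proved that the supersingular Jacobians form a locus of dimension 3 \cite{dr}. Recently Karemaker and Yu \cite{ky} found that the generic principally polarized supersingular fourfold in characteristic 2 has automorphisms other than $\pm1$ (see also \cite{vi}). In section \ref{nonhyp} we obtain an involution by a direct argument and descend it to the ground field. This gives an equation for every non-hyperelliptic supersingular curve of genus 4, together with a formula for its zeta function. Section \ref{hyp} deals with the hyperelliptic curves, using the automorphism groups of van der Geer and van der Vlugt \cite{vv1}. Section \ref{prod} completes the construction of curves with prescribed zeta function.

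\section{Quadratic forms and curves of genus 2}\label{pre}
Let $k=\F_q$ with $q=2^m$, and let $k_n\subseteq\kb$ be its extension of degree $n$. We write $\Tr$ for the absolute trace of $k$ and put $\psi(x)=(-1)^{\Tr(x)}$. For two functions on a curve, $f\equiv g$ means that $f+g=h^2+h$ for some function $h$. Curves are smooth, projective and geometrically connected, although we describe them by affine equations.

If $A$ is a supersingular abelian variety over $k$, with Frobenius eigenvalues $\pi_i$, we put
$$\chi_A(T)=\prod_i\left(T-\pi_i/\sqrt q\right).$$
For a supersingular curve $X$, we write $\chi_X$ for the polynomial of its Jacobian. The roots of $\chi_A$ are roots of unity, and by Tate's theorem $\chi_A$ determines the isogeny class of $A$. The quadratic twist of a hyperelliptic curve $X$ has polynomial $\chi_X(-T)$. Besides the cyclotomic polynomials $\Phi_n$ we shall need
\begin{gather*}
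e_\pm=T^2\pm\sqrt2\,T+1,\qquad h_\pm=T^4\pm\sqrt2\,T^3+T^2\pm\sqrt2\,T+1,\\
\Psi_\pm=T^8\pm\sqrt2\,T^7+T^6-T^4+T^2\pm\sqrt2\,T+1.
\end{gather*}

We recall some facts from \cite{vv1}. A curve
\begin{equation}\label{quad}
y^2+y=f(x)+d,\qquad f(x)=\sum_{i=1}^h a_ix^{2^i+1}+cx,\quad a_h\ne0,
\end{equation}
with coefficients in $k$, is supersingular of genus $2^{h-1}$. Put
$$L(x)=\sum_{i=1}^h\left(a_ix^{2^i}+(a_ix)^{1/2^i}\right),\qquad E(x)=L(x)^{2^h}.$$
The roots of the additive polynomial $E$ form an $\F_2$-space $\wb\subseteq\kb$ of dimension $2h$. The function $Q(x)=\Tr f(x)$ is a quadratic form on $k$, with alternating form $\Tr(xL(y))$ and radical $W=\wb\cap k$. Hence $w=\dim W$ has the parity of $m$, and $L(k)=W^\perp$ for the pairing $\Tr(xy)$. The curve has $q+1+\psi(d)S$ rational points, where
\begin{equation}\label{sum}
S=\sum_{x\in k}\psi(f(x))=\begin{cases}0,&\text{if }Q_{|W}\ne0,\\ \pm\sqrt{2^wq},&\text{if }Q_{|W}=0.\end{cases}
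\end{equation}
For $\nu\in k$ we have $f(x+\nu)\equiv f(x)+L(\nu)x+f(\nu)$. Therefore:

\begin{lem}\label{shift}
Replacing $c$ by $c+L(\nu)$ in \eqref{quad} gives an isomorphic curve if $Q(\nu)=0$, and the quadratic twist if $Q(\nu)=1$. In particular, up to quadratic twist the curve depends on $c$ only modulo $W^\perp$.
\end{lem}

The supersingular curves of genus 2 over $k$ are the curves
$$C(a,b,c,d)\colon\quad y^2+y=ax^5+bx^3+cx+d,\qquad a\ne0.$$
For them $E$ is the polynomial $E_{ab}(x)=a^4x^{16}+b^4x^8+b^2x^2+ax$. The {\it type} of $(a,b)$ is the list of degrees of the irreducible factors of $a^2x^5+b^2x+a$ over $k$. A rescaling of $x$ changes $(a,b)$ into $(\lambda^5a,\lambda^3b)$ and preserves the type.

\medskip
\noindent{\bf Theorem (Maisner--Nart \cite[sections 2 and 4]{mn}).} {\it The possible types are those of Table 1. If $(a,b)$ is fixed and $c,d$ run over $k$, then $\chi_{C(a,b,c,d)}$ runs over exactly the polynomials in the row of its type. If $m$ is odd, each of the three types is the type of $(a,a)$ for at least $(q-2)/6$ values of $a\in k^*$.}

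\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|l|}
\hline $m$&type&$w$&\multicolumn{1}{c|}{$\chi_C$}\\
\hline
&$(1)(4)$&1&$\Phi_8,\ \Phi_4e_\pm$\\
odd&$(2)(3)$&1&$\Phi_3\Phi_6,\ h_\pm$\\
&$(1)(1)(1)(2)$&3&$\Phi_8,\ \Phi_4^2,\ \Phi_1^2\Phi_2^2,\ e_\pm^2$\\
\hline
&$(5)$&0&$\Phi_5,\ \Phi_{10}$\\
even&$(1)(1)(3)$&2&$\Phi_{12},\ \Phi_3\Phi_6,\ \Phi_3^2,\ \Phi_6^2$\\
&$(1)(2)(2)$&2&$\Phi_8,\ \Phi_4^2,\ \Phi_1^2\Phi_4,\ \Phi_2^2\Phi_4$\\
&$(1)(1)(1)(1)(1)$&4&$\Phi_4^2,\ \Phi_1^2\Phi_2^2,\ \Phi_1^4,\ \Phi_2^4$\\
\hline
\end{tabular}

\smallskip{\it Table 1: supersingular curves of genus 2}
\end{center}

We call a quartic {\it admissible} if it appears in the half of Table 1 that corresponds to the parity of $m$.

\begin{lem}\label{types}
If $q>256$, each type listed for the parity of $m$ is the type of $(1,b)$ for at least four values of $b\in k$.
\end{lem}

\begin{proof}
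If $m$ is odd, fifth roots exist and are unique in $k$, and $(a,a)$ can be rescaled to $(1,a^{2/5})$. So the theorem above applies.

Let $m$ be even. The four types are the cycle types of $\mathrm{SL}_2(\F_4)\simeq A_5$ on $\mathbb P^1(\F_4)$. This group acts on the smooth plane quintic $z_1z_2^4+z_1^4z_2=1$, which has genus 6 and five points at infinity. Fix $g\in\mathrm{SL}_2(\F_4)$. By the Weil bound for the corresponding twist, at least $q-12\sqrt q-4>240$ affine points satisfy $(z_1^q,z_2^q)=(z_1,z_2)g$.

For such a point, $V=\F_4z_1+\F_4z_2$ is a plane over $\F_4$, stable under Frobenius. The product of its nonzero elements is $(z_1z_2^4+z_1^4z_2)^3=1$, so that
$$\prod_{v\in V}(z+v)=z^{16}+b^2z^4+z\qquad\text{for some }b\in k.$$
The roots of $x^5+b^2x+1$ are the cubes of the nonzero elements of $V$. They correspond to the five lines of $V$, and Frobenius permutes them as $g$ does. Finally, each $b$ comes from at most 60 points.
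\end{proof}

\section{Zeta functions of the non-hyperelliptic curves}\label{nonhyp}
In this section we show that a non-hyperelliptic supersingular curve of genus 4 is a double cover of a curve of genus 2 over $k$, and we compute its zeta function. We write $a(A)$ for the $a$-number of an abelian variety $A$. For a Jacobian, this is the dimension of the space of exact regular differentials on the curve.

\subsection*{Construction of the involution}
We use two results on supersingular varieties over $\kb$. Here $F$ denotes the relative Frobenius.

First, let $(A,\lambda)$ be a principally polarized supersingular fourfold. By Li and Oort \cite[chapters 3 and 4]{lo}, it is the last term of a polarized flag type quotient. In particular, there is an isogeny $\rho\colon Y\to A$, with $Y$ superspecial, such that
\begin{equation}\label{flag}
\ker\rho\supseteq\alpha_2^3,\qquad \rho^*\lambda=2\mu,\qquad \ker\mu=Y[F].
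\end{equation}
If $a(A)=1$, then $\rho$ is the minimal isogeny from a superspecial variety to $A$, and it is unique up to isomorphism.

Second, let $g$ be even and let $(Y,\mu)$ run over the polarized superspecial varieties of dimension $g$ with $\ker\mu=Y[F]$. The mass formula of Hashimoto and Ibukiyama \cite{hi} (see also \cite[section 2.2]{kyy}) reads, in characteristic 2,
$$M_g:=\sum\frac1{|\Aut(Y,\mu)|}=\prod_{i=1}^g\frac{|\zeta(1-2i)|}2\ \prod_{i=1}^{g/2}\left(2^{4i-2}-1\right).$$

\begin{prop}\label{inv}
Every principally polarized supersingular fourfold $A$ over $\kb$ has an automorphism $\iota$ that acts as $1$ and as $-1$ on two complementary abelian surfaces. If $A$ and its polarization are defined over $k$ and $a(A)=1$, the pair $\{\iota,-\iota\}$ can be chosen Galois stable.
\end{prop}

\begin{proof}
The mass formula gives
$$M_2=\frac1{1920},\qquad M_4=\frac1{7372800}=\frac12M_2^2.$$
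The surfaces counted by $M_2$ are indecomposable, because $\alpha_2$ is not the kernel of a polarization of an elliptic curve. A polarized abelian variety decomposes uniquely into indecomposable polarized subvarieties. Hence the products of two such surfaces have total mass $M_2^2/2$, and they exhaust $M_4$. (This reflects the known irreducibility of the supersingular locus for $g=4$, $p=2$; cf.\ \cite{iky}.)

Thus in \eqref{flag} we have $(Y,\mu)=B\times B'$ for a unique unordered pair of surfaces. Let $\varpi\in\End(Y)$ be the projector onto $B$.

Let $\Lambda$ be the ring of Witt vectors of $\kb$, and let $M\subseteq N$ be the contravariant Dieudonn\'e modules of $A$ and $Y$. The polarization gives an alternating form on $N[1/2]$, for which $M$ is self-dual and $\varpi$ is self-adjoint. By \eqref{flag}, the dual of $N$ is $2FN$, and the image of $M$ in the four-dimensional space $N/FN$ has dimension at most one. So
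$$2\langle N,FN\rangle\subseteq\Lambda,\qquad M\subseteq\Lambda n+FN\quad\text{for some }n\in N.$$
For $x,y\in M$, both $\varpi x$ and $\varpi y$ lie in $\Lambda\varpi n+FN$. Since $\langle\varpi n,\varpi n\rangle=0$, we get
$$\langle2\varpi x,y\rangle=2\langle\varpi x,\varpi y\rangle\in\Lambda.$$
By self-duality, $2\varpi M\subseteq M$. The degree of $\rho$ is a power of 2, so $\iota=2\varpi-1$ descends to an involution of $A$. It preserves the polarization, and it acts as $1$ on $\rho(B)$ and as $-1$ on $\rho(B')$.

If $a(A)=1$, the uniqueness of $\rho$ shows that the pair $\{\rho(B),\rho(B')\}$ is canonically attached to the polarized variety $A$. This gives the last assertion.
\end{proof}

\subsection*{Computation of a model}
For $a\ne0$ and arbitrary $b,c,d$, consider the curve
$$X(a,b,c,d)\colon\quad x^2z^2+z=a^2x^4+ax^3+bx+c^2,\qquad y^2+y=z+d.$$

\begin{lem}\label{model}
Let $K=k$ or $K=\kb$.
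\begin{enumerate}
\item The curve $X(a,b,c,d)$ is a double cover of $C(a,a+b,c,0)$. It has genus $4$ and $a$-number $1$.
\item Let $X$ be a non-hyperelliptic curve of genus $4$ over $K$. If $X$ is a separable double cover, over $K$, of a supersingular curve of genus $2$, then $X\simeq X(a,b,c,d)$ for some $a,b,c,d\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the curve $v^2+v=ax^5+(a+b)x^3+cx$, with point at infinity $\infty$, and let $P=(0,1)$. The function $s=v+ax^3+cx$ satisfies
$$s^2+s=x^2(a^2x^4+ax^3+bx+c^2).$$
Hence $z=s/x^2$ satisfies the first equation of $X(a,b,c,d)$, and this equation is a smooth affine model of $C-\{P,\infty\}$.

At $P$ we have $s=1+O(x^2)$. So $z$ has principal part $x^{-2}$, and $x^{-2}\equiv x^{-1}$. At $\infty$ both $x$ and $z$ have double poles, and
\begin{equation}\label{infty}
z\equiv z^2=a^2x^2+ax+\frac{z+bx+c^2}{x^2}\equiv\frac{z+bx+c^2}{x^2},
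\end{equation}
where the last function vanishes at $\infty$. Therefore the cover $y^2+y=z+d$ is ramified only at $P$, with different of degree 2, and it has genus 4.

On this cover the divisor of $dx$ is $2\theta$, where $\theta$ is the sum of the two points over $\infty$ and the point over $P$. Over $\kb$, the exact regular differentials are the $g^2dx$ with $g\in H^0(\theta)$. Suppose that $H^0(\theta)$ contains a non-constant function. The covering involution acts unipotently on this space, so it sends some non-constant $g\in H^0(\theta)$ to $g$ or to $g+1$.

In the first case, $g$ is a function on $C$ with a single simple pole, which is impossible. In the second case, $g^2+g$ lies in $H^0(C,2\infty+P)$. This space equals $H^0(C,2\infty)$, because $2\infty$ is canonical. The cover would then be unramified at $P$, which is false. Thus the $a$-number is 1.

Now let $X\to C$ be as in (2). By the Hurwitz formula the different has degree 2. So there is a single branch point $P$, necessarily rational, and near $P$ the cover is given by an Artin--Schreier function with a simple pole. Since $C$ has 2-rank zero, the principal part at $P$ determines the cover up to the addition of a constant $d\in K$.

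Suppose that $P=\infty$, and let $t$ be a local parameter there. As $dx$ is regular, $x$ has principal part $\delta t^{-2}$ with $\delta\ne0$. The multiples $\lambda x$ then reduce to all possible principal parts of order one. So the cover is $y^2+y=\lambda x+d$, and $K(y)$ has index 2 in $K(X)$. This contradicts the hypothesis.

Thus $P\ne\infty$. After a change of coordinates we can assume that $P=(0,1)$ and that $C$ has the equation at the start of the proof. Rescaling $x$, we make the principal part of the cover equal to $x^{-1}$. The cover is then $y^2+y=z+d$.
\end{proof}

\subsection*{Computation of the zeta function}

\begin{teor}\label{zeta}
The non-hyperelliptic supersingular curves of genus $4$ over $k$ are exactly the curves $X=X(a,b,c,d)$ with $a\in k^*$ and $b,c,d\in k$. Moreover,
$$\chi_X=\chi_{C(a,\,a+b,\,c,\,0)}\cdot\chi_{C(a,\,b,\,a+b+c,\,d)}.$$
\end{teor}

\begin{proof}
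Let $X$ be a non-hyperelliptic supersingular curve of genus 4 over $k$, and apply Proposition \ref{inv} to its Jacobian. By the Torelli theorem, exactly one of $\pm\iota$ comes from an involution of $X_{\kb}$. The quotient by this involution is supersingular of genus 2. By Lemma \ref{model} over $\kb$, the $a$-number of $X$ is 1.

We can therefore take the pair $\{\pm\iota\}$ Galois stable. Its unique member that comes from $X$ is then defined over $k$, and Lemma \ref{model} over $k$ gives $X\simeq X(a,b,c,d)$.

Conversely, let $X=X(a,b,c,d)$ and $C=C(a,a+b,c,0)$, and put $R(x)=a^2x^4+ax^3+bx+c^2$. Taking \eqref{infty} into account,
$$|X(k)|-|C(k)|=\psi(d)(1+\Sigma),\qquad \Sigma=\sum_{x^2z^2+z=R(x)}\psi(z).$$
We detect the equation with the characters $u\mapsto\psi(t^2u)$, and use $\psi(t^2x^2z^2)=\psi(txz)$:
$$\Sigma=\frac1q\sum_{x,z,t\in k}\psi\left((1+tx+t^2)z+t^2R(x)\right)=\sum_{t\in k^*}\psi\left(t^2R(t+t^{-1})\right).$$
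Now,
\begin{align*}
t^2R(t+t^{-1})&=a^2(t^6+t^{-2})+a(t^5+t^3+t+t^{-1})+b(t^3+t)+c^2t^2\\
&\equiv at^5+bt^3+(a+b+c)t.
\end{align*}
Hence $\psi(d)(1+\Sigma)=|C'(k)|-q-1$, where $C'=C(a,b,a+b+c,d)$. The same computation is valid over every $k_n$. So the Frobenius eigenvalues of $X$ are those of $C$ together with those of $C'$, and $X$ is supersingular.

Finally, $X$ is not hyperelliptic. Indeed, a hyperelliptic curve of genus 4 and 2-rank zero has an equation $y^2+y=f(x)$ with $\deg f=9$, and on it both $dx$ and $x^2dx$ are regular and exact.
\end{proof}

For instance, over $\F_2$ the curve $X(1,0,0,0)$ has Weil polynomial
$$(t^4+2t^3+2t^2+4t+4)(t^4+2t^3+4t^2+4t+4).$$
This is the polynomial found by counting points in \cite[Example 3.1]{dr}.

\section{Zeta functions of the hyperelliptic curves}\label{hyp}
We call a polynomial of degree 8 {\it exceptional} if it is not the product of two admissible quartics. By Theorem \ref{zeta}, a supersingular curve of genus 4 with an exceptional polynomial is hyperelliptic. In this section we find the exceptional polynomials that occur. The restrictions we obtain hold for every $q$. In the constructions we assume that $q>256$.

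Let $X$ be a supersingular hyperelliptic curve of genus 4 over $k$. It has a single branch point, so it has an equation $y^2+y=f(x)+d$, where $f$ has degree 9 and only terms of odd degree. Scholten and Zhu proved that supersingularity forces the coefficient of $x^7$ to vanish \cite[Theorem 1.1]{sz}. Thus $X$ is a curve \eqref{quad} with $h=3$, and
$$E(x)=a_3^8x^{64}+a_2^8x^{32}+a_1^8x^{16}+a_1^4x^4+a_2^2x^2+a_3x.$$

By \cite{vv1}, the lifts to $X_{\kb}$ of the translations $x\mapsto x+u$, $u\in\wb$, form an extraspecial group $G$ of order $2^7$. Its centre is generated by the hyperelliptic involution $\epsilon$. Squaring in $G$ defines a non-degenerate quadratic form on $\wb=G/\langle\epsilon\rangle$. We call a nonzero vector {\it singular} if this form vanishes on it.

Let $H$ be the first $\ell$-adic cohomology of $X_{\kb}$, with scalars extended to $\mathbb C$. It has dimension 8 and $\epsilon$ acts as $-1$, so it is the faithful irreducible representation of $G$. This representation is symplectic, so the form on $\wb$ is of minus type.

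Let $\gamma$ be the action of Frobenius on $H$, divided by $\sqrt q$. It is an isometry with characteristic polynomial $\chi_X$, and it normalizes $G$. The isometry $\sigma$ of $\wb$ that it induces generates the Galois action. In particular, the fixed space of $\sigma$ is $W$.

More generally, a non-degenerate subspace $U\subseteq\wb$ determines an extraspecial subgroup $G_U$. Its faithful irreducible representation $H_U$ carries an invariant bilinear form. A {\it lift} of an isometry $s$ of $U$ is an isometry of $H_U$ that normalizes $G_U$ and induces $s$. We shall use the following standard facts, in which $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/8}$.

\begin{itemize}
\item[(a)] The lifts of $s$ form a coset of $G_U$. Hence, if $\wb=U_1\perp U_0$ is a $\sigma$-stable decomposition, then $H=H_{U_1}\otimes H_{U_0}$ and $\gamma=\gamma_1\otimes\gamma_0$, where $\gamma_j$ is a lift of $\sigma_{|U_j}$.

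\item[(b)] If $s$ fixes no nonzero vector, its lifts are conjugate up to sign, because $1+s$ is bijective. They have trace $\pm1$, because conjugation by a lift permutes the basis $G_U/\{\pm1\}$ of $\End(H_U)$ up to signs and fixes only the identity.

\item[(c)] If $U$ is an anisotropic plane, the lifts form the binary octahedral group. Their eigenvalues are $\pm(1,1)$ or $(i,-i)$ for $s=1$; they are $(i,-i)$ or $\pm(\zeta,\bar\zeta)$ for $s$ of order 2; and they are $\pm(\omega,\bar\omega)$ for $s$ of order 3.

\item[(d)] If $U$ is a hyperbolic plane, the lifts form a dihedral group of order 16. For the isometry that exchanges the two singular vectors, their eigenvalues are $(1,-1)$ or $\pm(\zeta,\bar\zeta)$.
\end{itemize}

Write $\sigma=\sigma'\sigma''$, where $\sigma'$ and $\sigma''$ are powers of $\sigma$ of odd order and of 2-power order, respectively. The group $\mathrm O_6^-(2)$ is the Weyl group of $E_6$, so $\sigma'$ has order 1, 3, 5 or 9. Let $U_0$ be the fixed space of $\sigma'$. It is non-degenerate, and we put $U_1=U_0^\perp$.

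If $\dim U_0\ge4$, the number of singular vectors of $U_0$ is 5, 9 or 27. This number is odd, so $\sigma''$, and hence $\sigma$, fixes one of them. The following five cases therefore cover all possibilities.

\subsection{$\sigma$ fixes a singular vector}\label{sing}
Let $u\in W$ be singular. Its two lifts $\tau$ and $\epsilon\tau$ are involutions with trace zero on $H$, so the quotients $C=X/\tau$ and $C'=X/\epsilon\tau$ have genus 2. They are double covers of the line with coordinate $x^2+ux$, unramified outside infinity. The third intermediate cover is the $x$-line. Hence, in this coordinate,
$$C=C(a,b,c,d),\qquad C'=C(a,b,c+u^{-2},d).$$

If $\tau$ is defined over $k$, then $\chi_X=\chi_C\chi_{C'}$ is not exceptional. Otherwise $C$ and $C'$ are conjugate covers defined over $k_2$, and in particular $a,b\in k$. Frobenius exchanges the two summands $H^1(C)$ and $H^1(C')$ of $H$, so that
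$$\chi_X(T)=\chi_C(T^2),$$
where $\chi_C$ is computed over $k_2$. We substitute $T^2$ in the thirteen polynomials of the lower half of Table 1.

If $m$ is even, the result is exceptional only for $\chi_C=\Phi_8,\Phi_{10},\Phi_{12}$. A pair $(a,b)$ defined over $k$ cannot have type $(1)(2)(2)$ over $k_2$, and this excludes $\Phi_8$. We are left with
$$\chi_X=\Phi_{20},\ \Phi_{24}.$$

If $m$ is odd, the result is exceptional only for $\chi_C=\Phi_5,\Phi_{10},\Phi_8,\Phi_6^2,\Phi_3\Phi_6$; note that $\Phi_{12}(T^2)=h_+h_-$. Now $(a,b)$ cannot have type $(5)$ over $k_2$, and this excludes the first two. We are left with
$$\chi_X=\Phi_{16},\ \Phi_{12}^2,\ \Phi_3\Phi_6\Phi_{12}.$$

To realize these five polynomials, take $(a,b)$ over $k$ of type $(5)$ for $\Phi_{20}$, of type $(1)(1)(3)$ for $\Phi_{24}$, of type $(1)(4)$ for $\Phi_{16}$, and of type $(2)(3)$ for the last two. Such pairs exist by Lemma \ref{types}. Table 1 over $k_2$ provides $c,d\in k_2$ for which $C=C(a,b,c,d)$ has the required polynomial.

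By Lemma \ref{shift}, and adjusting $d$, we can move $c$ in a coset with at least $q^2/16>q$ elements. So we can take $c\notin k$. The fibre product of $C$ and its conjugate over the $x$-line then has genus 4. Letting Frobenius exchange the two factors, we descend it to a curve over $k$ with polynomial $\chi_C(T^2)$.

\medskip
In the remaining cases we assume, when deriving restrictions, that $\sigma$ fixes no singular vector.

\subsection{$\sigma'$ of order 3, $\dim U_0=2$}\label{plane}
The space $U_1$ is a Hermitian plane over $\F_2[\sigma'_{|U_1}]\simeq\F_4$. An orthonormal basis decomposes it into two anisotropic planes over $\F_2$, and so $U_0$ is anisotropic too. The unitary group of $U_1$ has order 18. Hence, for a suitable orthonormal basis, $\sigma''$ either acts trivially on $U_1$ or exchanges the two basis vectors.

Let $r$ be the lift in (c) with eigenvalues $(\omega,\bar\omega)$. By (b), up to sign and conjugation, $\gamma_1$ is $r\otimes r$, possibly composed with the exchange of the two factors. Its eigenvalues are thus, up to a common sign,
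\begin{equation}\label{four}
(1,1,\omega,\bar\omega)\qquad\text{or}\qquad(1,-1,\omega,\bar\omega).
\end{equation}
On $U_0$, the isometry $\sigma$ has order 1 or 2. Accordingly $w=2$ and $m$ is even, or $w=1$ and $m$ is odd. By (c) there are three possibilities.

\begin{itemize}
\item If $\gamma_0=\pm1$, then $m$ is even and $\chi_X$ is the product of $\Phi_1^4$, $\Phi_2^4$ or $\Phi_1^2\Phi_2^2$ with $\Phi_3^2$ or $\Phi_6^2$. It is not exceptional.
\item If $\gamma_0$ has order 8, then $m$ is odd and $\chi_X$ is the product of $e_+^2$, $e_-^2$ or $\Phi_8$ with $h_+$ or $h_-$. It is not exceptional.
\item If $\gamma_0$ has order 4, then $\chi_X=\Phi_4^2\Phi_{12}$. This is exceptional exactly when $m$ is odd.
\end{itemize}

Let $m$ be odd, and let us realize $\Phi_4^2\Phi_{12}$. Take $\eta\in k_3^*$ with $\Tr_{k_3/k}(\eta)=0$, and let $\eta_1,\eta_2,\eta_3$ be its conjugates. The equations
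$$y^2+y=x^3,\qquad z_j^2+z_j=\eta_jx,\qquad z_1+z_2+z_3=0$$
define a $(\mathbb Z/2)^3$-cover of the line. It descends to $k$, with Frobenius permuting the $z_j$ cyclically. Its quadratic subcovers of positive genus are $y^2+y=x^3$ and the three conjugate curves $y^2+y=x^3+\eta_jx$, so it has genus 4.

By \eqref{sum} these elliptic curves have trace zero over $k$ and $k_3$ respectively, since in each case $W=\F_2$ and $Q(1)=1$. The polynomial of the cover is therefore $(T^2+1)(T^6+1)=\Phi_4^2\Phi_{12}$.

\subsection{$\sigma'$ of order 3, $U_0=0$}
Here $w=0$, so $m$ is even and $\chi_X\in\mathbb Z[T]$. The space $\wb$ is Hermitian of dimension 3 over $\F_4$. A Sylow 2-subgroup of its unitary group is quaternion of order 8. Hence $\sigma''$ has order 1, 2 or 4, and every involution exchanges two vectors of some orthonormal basis and fixes the third.

If $\sigma''$ has order 1 or 2, the eigenvalues of $\pm\gamma$ are the products of those in \eqref{four} with $(\omega,\bar\omega)$. This gives, respectively,
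$$\chi_X=\Phi_1^2\Phi_3^3,\ \Phi_2^2\Phi_6^3\qquad\text{and}\qquad\chi_X=\Phi_1^2\Phi_3^2\Phi_6,\ \Phi_2^2\Phi_3\Phi_6^2.$$

If $\sigma''$ has order 4, then $\gamma^2$ has one of the last two polynomials. The factor $\Phi_6$ occurs in it with even multiplicity, because it arises from the factors $\Phi_{12}$ of $\chi_X$. So $\gamma^2$ has polynomial $\Phi_2^2\Phi_3\Phi_6^2$, and
$$\chi_X=\Phi_3\Phi_4\Phi_{12},\ \Phi_4\Phi_6\Phi_{12}.$$

To realize these six polynomials, take $c\in k^*$ and consider the curve
$$y^2+y=c^{-3}x^3,\qquad x=z^4+z.$$
It is hyperelliptic, and its Jacobian is $k$-isogenous to the product of the four elliptic curves $D_\eta\colon y^2+y=c^{-3}x^3+\eta x$, $\eta\in\F_4$. Multiplication of $z$ by a generator of $\F_4^*$ is an automorphism $\vartheta$ defined over $k$. It acts on $H^1(D_0)$ with eigenvalues $(\omega,\bar\omega)$, and it permutes the other three curves cyclically.

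The curve $D_0$ is isomorphic to $y^2+y=x^3$, so its normalized Frobenius is $\pm1$. The twist of our curve by $\vartheta$ therefore has polynomial
$$\Phi_3(\pm T)\,\chi_{D_1}(T)\,\chi_{D_1}(\omega T)\,\chi_{D_1}(\bar\omega T),$$
where the sign does not depend on $c$.

Now $D_1$ is isomorphic to $y^2+y=x^3+cx$. The form $\Tr(x^3)$ has radical $\F_4$, vanishes on it, and takes both values outside it. By \eqref{sum} and Lemma \ref{shift}, $\chi_{D_1}$ takes each of the values $\Phi_1^2$, $\Phi_2^2$, $\Phi_4$ for some $c\ne0$. The three resulting curves of genus 4 and their quadratic twists give the six polynomials.

\subsection{$\sigma'$ of order 9}
Now $\sigma'$ acts irreducibly on $\wb$. Its centralizer lies in $\F_{64}^*$, so $\sigma=\sigma'$. Again $w=0$ and $m$ is even. The element $\gamma^9\in G$ commutes with $\gamma$, so it is central, and one of $\pm\gamma$ has order 9. This operator has a rational characteristic polynomial, and by (b) its trace is $\pm1$. Hence
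$$\chi_X=\Phi_3\Phi_9,\ \Phi_6\Phi_{18}.$$

Conversely, let $m$ be even, let $a\in k$ be a non-cube, and consider $y^2+y=ax^9$. A nonzero $u\in\wb$ satisfies $(au^9)^7=1$, so $a$ is a ninth power in $k(u)$. Since $T^9-a$ is irreducible over $k$, the order of $\sigma$ is divisible by 9. This curve and its quadratic twist give the two polynomials.

\subsection{$\sigma'$ of order 5}
Here $\dim U_1=4$, and $U_1$ is of minus type because $|\mathrm O_4^+(2)|=72$. So $U_0$ is a hyperbolic plane. Since $\sigma$ must exchange its two singular vectors, $w=1$ and $m$ is odd.

The centralizer of $\sigma'_{|U_1}$ lies in $\F_{16}^*$, so $\sigma''$ is trivial on $U_1$. As in the previous case, one of $\pm\gamma_1$ has order 5. Its four eigenvalues are closed under inversion and have sum $\pm1$, so they are the roots of $\Phi_5$. By (d),
$$\chi_X=\Phi_5\Phi_{10},\ \Psi_+,\ \Psi_-.$$

Let $m$ be odd. To realize the three polynomials it is enough to find $a_1,a_2,a_3\in k$, with $a_3\ne0$, such that 5 divides the order of $\sigma$. Indeed, $w$ is odd, so $\sigma$ then exchanges the singular vectors of $U_0$. By \eqref{sum}, we can choose $c$ and $d$ so that the trace of $\gamma$ is zero, positive or negative.

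We use Hermite's normal form of a quintic. The forms $\Tr_{k_5/k}(\xi)$ and $\Tr_{k_5/k}(\xi^3)$ have degrees 1 and 3 in five variables over $k$. By the Chevalley--Warning theorem they have a common zero $\xi\ne0$. This element is not in $k$, and its minimal polynomial has the form $z^5+uz^3+sz+t$ with $t\ne0$. We deduce that
$$\xi^6=u\xi^4+s\xi^2+t\xi,\qquad t\xi^3=\xi^8+(u^2+s)\xi^4+us\xi^2+ut\xi.$$
Square the second identity and substitute the first. This shows that $\xi$ is a root of
$$E'(z)=E_{ab}(z)+\delta z^4,\qquad a=\frac1t,\quad b^2=\frac{u^2+s}{t^2},\quad\delta=\frac{u^2s^2+ut^2}{t^4}.$$

The conjugates of $\xi$ span an $\F_2$-space of dimension 4, on which Frobenius acts irreducibly with order 5. This is the full space of roots of $E'$, so $E'$ has no nonzero root in $k$. Since $m$ is odd, $E_{ab}$ does have one. Thus $\delta\ne0$.

Replacing $E'(z)$ by $\lambda^4E'(\lambda z)$ changes $(a,b,\delta)$ into $(\lambda^5a,\lambda^3b,\lambda^8\delta)$, so we can assume that $\delta=1$. A direct expansion now gives
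$$E'(x^2+x)^2+E'(x^2+x)=E(x),$$
where $E$ is the polynomial attached to the coefficients
$$a_3=a,\qquad a_2^2=a^2+a+b^2,\qquad a_1^4=a^2+b^4+b^2+1.$$
Hence $\wb$ contains the preimages of the roots of $E'$ under $x\mapsto x^2+x$, and 5 divides the order of $\sigma$.

\section{Curves with prescribed zeta function}\label{prod}
It remains to realize the polynomials that are not exceptional.

\begin{prop}\label{products}
Let $q>256$, and let $g_1,g_2$ be admissible quartics. Then $g_1g_2=\chi_X$ for some curve $X$ of genus $4$ over $k$.
\end{prop}

\begin{proof}
Suppose first that $g_1$ and $g_2$ lie in a common row of Table 1. By Lemma \ref{types}, there are $b$ and $c_j,d_j$ such that $C(1,b,c_j,d_j)$ has polynomial $g_j$, for $j=1,2$. Since $W^\perp\ne0$, Lemma \ref{shift} allows us to take $c_1\ne c_2$. As in \cite{vv2}, we form the fibre product of the two curves over the $x$-line. Its third quadratic subcover is rational, so it has genus 4 and polynomial $g_1g_2$.

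Otherwise $g_1$ and $g_2$ lie in different rows, with invariants $w_1\ge w_2$, say. Then $w_2\le2$. Choose $b_2$ such that $(1,b_2)$ has the type of the second row, and let $W_2$ be its radical. Let $(1,b_1)$ have the type of the first row, with radical $W_1$, and put $\beta=b_1+b_2\ne0$. A nonzero $v\in W_1\cap W_2$ satisfies
$$0=E_{1b_1}(v)+E_{1b_2}(v)=\beta^4v^8+\beta^2v^2,$$
so that $\beta=v^{-3}$. This can happen for at most three values of $b_1$. By Lemma \ref{types}, we can therefore arrange that $W_1\cap W_2=0$.

Rescaling by $\lambda=\sqrt\beta$ turns the two pairs into $(a,a+b)$ and $(a,b)$, with $a=\lambda^5$ and $b=\lambda^3b_2$. We keep the notation $W_1,W_2$ for their radicals. Consider the curves
$$C_1=C(a,a+b,c,0),\qquad C_2=C(a,b,a+b+c,d).$$
Since $W_1^\perp+W_2^\perp=k$, we can prescribe $c$ independently modulo $W_1^\perp$ and modulo $W_2^\perp$. By Lemma \ref{shift} and Table 1, we can choose $c$ so that $\chi_{C_j}$ is $g_j(T)$ or $g_j(-T)$, for $j=1,2$.

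Let $Q$ and $L$ be attached to $C_1$. The elements $\nu\in k$ with $L(\nu)\in W_2^\perp$ form a subspace of codimension at most $w_2\le2$. On the other hand, a subspace on which $Q$ vanishes has codimension at least $(m-w_1)/2\ge3$. So $Q(\nu)=1$ for one of these $\nu$.

Replacing $c$ by $c+L(\nu)$ twists $C_1$, and it leaves $C_2$ unchanged up to twist. We can thus achieve $\chi_{C_1}=g_1$. A suitable choice of $d$ then gives $\chi_{C_2}=g_2$. By Theorem \ref{zeta}, the curve $X(a,b,c,d)$ has polynomial $g_1g_2$.
\end{proof}

\section{Jacobians in isogeny classes of supersingular abelian fourfolds}\label{isg}
Theorem \ref{zeta}, the five cases of section \ref{hyp} and Proposition \ref{products} together prove the main result.

\begin{teor}\label{main}
Let $A$ be a supersingular abelian fourfold over $\F_q$, where $q=2^m$. If $A$ is isogenous over $\F_q$ to the Jacobian of a smooth curve, then $\chi_A$ is the product of two admissible quartics or one of the polynomials of Table 2. If $q>256$, the converse holds. Every curve whose polynomial is in Table 2 is hyperelliptic.
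\end{teor}

\begin{center}
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|l|}
\hline $m$&\multicolumn{1}{c|}{$\chi_A$}\\
\hline odd&$\Phi_{16},\quad\Phi_{12}^2,\quad\Phi_3\Phi_6\Phi_{12},\quad\Phi_4^2\Phi_{12},\quad\Phi_5\Phi_{10},\quad\Psi_+,\quad\Psi_-$\\
\hline even&$\Phi_{20},\quad\Phi_{24},\quad\Phi_3\Phi_9,\quad\Phi_6\Phi_{18},\quad\Phi_3\Phi_4\Phi_{12},\quad\Phi_4\Phi_6\Phi_{12},$\\
&$\Phi_1^2\Phi_3^3,\quad\Phi_2^2\Phi_6^3,\quad\Phi_1^2\Phi_3^2\Phi_6,\quad\Phi_2^2\Phi_3\Phi_6^2$\\
\hline
\end{tabular}

\smallskip{\it Table 2: the exceptional polynomials of curves of genus 4}
\end{center}

Let us compare this with the set of all supersingular isogeny classes. The simple ones of dimension at most 4 are given by Honda--Tate theory (see \cite{nr}, \cite{hs}). They are listed in Table 3.

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|l|l|}
\hline dimension&\multicolumn{1}{c|}{$m$ odd}&\multicolumn{1}{c|}{$m$ even}\\
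\hline 1&$\Phi_4,\ e_\pm$&$\Phi_1^2,\ \Phi_2^2,\ \Phi_3,\ \Phi_4,\ \Phi_6$\\
2&$\Phi_1^2\Phi_2^2,\ \Phi_3\Phi_6,\ \Phi_{12},\ h_\pm$&$\Phi_5,\ \Phi_8,\ \Phi_{10},\ \Phi_{12}$\\
3&none&$\Phi_9,\ \Phi_{18}$\\
4&$\Phi_5\Phi_{10},\ \Phi_{16},\ \Phi_{20},\ \Psi_\pm$&$\Phi_{15},\ \Phi_{16},\ \Phi_{20},\ \Phi_{24},\ \Phi_{30}$\\
\hline
\end{tabular}

\smallskip{\it Table 3: simple supersingular isogeny classes}
\end{center}

It follows that there are 65 classes of fourfolds if $m$ is odd, and 155 if $m$ is even. Of these, 49 and 84 respectively are products of two admissible quartics. Theorem \ref{main} can thus be restated as follows.

\begin{cor}
The following supersingular isogeny classes of fourfolds contain no Jacobian.
\begin{enumerate}
\item For $m$ odd, the nine classes $\Phi_{20}$ and $\Phi_{12}\,g$, where $g$ is one of
$$\Phi_1^2\Phi_2^2,\quad\Phi_8,\quad\Phi_4e_\pm,\quad e_\pm^2,\quad h_\pm.$$
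\item For $m$ even, the sixty-one classes given by: $\Phi_{15}$, $\Phi_{16}$, $\Phi_{30}$, and every polynomial outside Table 2 in which the total multiplicity of $\Phi_3$ and $\Phi_6$ is odd or which is divisible by $\Phi_9$ or $\Phi_{18}$.
\end{enumerate}
If $q>256$, every other class contains a Jacobian. There are $56$ such classes for $m$ odd, and $94$ for $m$ even.
\end{cor}

For example, when $q>256$ the polynomial $t^8+q^4$ is the Weil polynomial of a curve of genus 4 exactly when $q$ is not a square. For $t^8-qt^6+q^2t^4-q^3t^2+q^4$ the opposite holds. Both are Weil polynomials of simple abelian fourfolds over every finite field of characteristic 2.

\end{document}
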